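\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{hyp}[thm]{Hypothesis}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\zg}{\unlhd}

\begin{document}
\title{\bf The inductive blockwise Alperin weight condition for automorphism groups that are cyclic modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
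Feng, Fu and Zhou reduced the inductive blockwise Navarro Alperin weight conjecture to simple groups. We prove the Galois-free part of their conclusion with no hypothesis on simple groups, provided that the outer automorphisms induced on the block form a group that is cyclic modulo $p$. The starting point is the recently announced numerical weight theorem. For arbitrary automorphism groups, we show that the Brauer characters and the weights of a block span isomorphic permutation modules over $\mathbb Z_p$. This yields Navarro's conjecture unifying weights with the Glauberman correspondence, and the inductive blockwise Alperin weight condition for $E_8(q)$ and many other simple groups. With Galois automorphisms included, we weaken the hypothesis of the reduction theorem. The full Galois conjecture remains open.
\end{abstract}

\section{Introduction}

The \emph{Alperin weight conjecture} \cite{Al87} says that a $p$-block has as many irreducible Brauer characters as conjugacy classes of weights. Navarro and Tiep \cite{NT11} and Sp\"ath \cite{Spa13} reduced it to an inductive condition on simple groups. The blockwise version, the \emph{inductive BAW condition}, asks for a bijection that respects automorphisms, blocks and Clifford theory. Mart\'inez, Rizo and Rossi \cite{MRR} showed that this condition passes from simple groups to all finite groups. Following Navarro \cite{Na04}, Feng, Fu and Zhou \cite{FFZ1,FFZ2} added Galois automorphisms.

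Fix a prime $p$ and a sufficiently large finite field $F$ of characteristic $p$, and let $\hH=\mathrm{Gal}(F/\mathbb F_p)$. For a block $B$ of a finite group $G$, let $\W(B)$ be the set of $G$-classes of $B$-weights. The relation $\geqslant_b$ is recalled in Section~2.

\begin{conj}[Inductive BNAW conjecture \cite{FFZ2}]\label{conj}
Let $B$ be a block of $G$. Whenever $G\zg A$, there is an $(\hH\times A)_B$-equivariant bijection $\Omega\colon\IBr(B)\to\W(B)$ such that
\[
(A_{\theta^{\hH}},G,\theta)_{\hH}\geqslant_b(\N_A(Q)_{\varphi^{\hH}},\N_G(Q),\varphi)_{\hH}
\]
for all $\theta\in\IBr(B)$ and $(Q,\varphi)\in\Omega(\theta)$.
\end{conj}

\begin{thm}[{\cite[Theorem 1.4 and Proposition 3.8]{FFZ2}}]\label{thm:FFZ}
Suppose that Conjecture~\ref{conj} holds for all blocks of the universal $p'$-covering groups of the non-abelian simple groups involved in $G$. Then it holds for all blocks of $G$.
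\end{thm}

In September 2026, a preprint of OpenAI gave a classification-free proof of the numerical conjecture. It asserts an equality of cardinalities and makes no claim about equivariance.

\begin{thm}[{\cite[Theorem 1.1]{OAI}}]\label{thm:num}
We have $|\IBr(B)|=|\W(B)|$ for every block $B$ of every finite group.
\end{thm}

We use Theorem~\ref{thm:num} as stated, and the results of this introduction depend on it. Our aim is to free as much as we can of Theorem~\ref{thm:FFZ} from its hypothesis.

A finite group is \emph{cyclic modulo $p$} if it has a normal Sylow $p$-subgroup with cyclic quotient. If $A$ acts on $G$, let $A[B]$ consist of the elements of $A_B$ that act on the block algebra $FGB$ as inner automorphisms \cite{Da73}. It is normal in $A_B$, and it contains $G\C_A(G)$ if $G\zg A$.

\begin{thm}\label{thmA}
Let $G\zg A$ be finite groups and let $B$ be a block of $G$. Assume that $A_B/A[B]$ is cyclic modulo $p$. Then there is an $A_B$-equivariant bijection $\Omega\colon\IBr(B)\to\W(B)$ such that
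\[
(A_\theta,G,\theta)\geqslant_b(\N_A(Q)_\varphi,\N_G(Q),\varphi)
\]
for all $\theta\in\IBr(B)$ and $(Q,\varphi)\in\Omega(\theta)$.
\end{thm}

For arbitrary groups of automorphisms we obtain the linear form of equivariance.

\begin{thm}\label{thmB}
For every block $B$ of every finite group $G$, the permutation modules $\mathbb Z_p[\IBr(B)]$ and $\mathbb Z_p[\W(B)]$ of $\Aut(G)_B$ are isomorphic.
\end{thm}

The next statement was conjectured by Navarro in 2017 and reduced to simple groups in \cite{MRR}. It is the weight count when $M=G$, and the Glauberman count when $p\nmid|G|$.

\begin{coro}\label{coroC}
Let $G\zg M$ with $M/G$ a $p$-group, and let $B$ be an $M$-invariant block of $G$. The number of $M$-invariant characters in $\IBr(B)$ equals the number of $M$-classes of weights $(D,\chi)$ of $M$ that satisfy $DG=M$ and belong to the block covering $B$.
\end{coro}

Theorem~\ref{thmA} also verifies the inductive BAW condition for many simple groups at once.

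\begin{coro}\label{coroD}
The inductive BAW condition holds at $p$ for every non-abelian simple group $L$ such that $\Out(L)$ is cyclic modulo $p$. In particular, it holds for $E_8(q)$ at all primes. At $p=2$ it holds for all non-abelian simple groups, except possibly, for odd $q$, for $D_4(q)$, for $E_6(q)$ with $3\mid q-1$, and for ${}^2E_6(q)$ with $3\mid q+1$.
\end{coro}

The statement for $p=2$ uses earlier results on type $A$ \cite{FLZ} and on the defining characteristic \cite{Spa13}. Several other families in Corollary~\ref{coroD} have been treated individually, for instance $F_4(q)$ at odd primes in \cite{AHL}, and types $B$, $C$ and the sporadic groups in the preprint \cite{Zh}. To our knowledge, the condition was open for $E_8(q)$.

Our last result keeps the whole of $\hH$ and contains Theorem~\ref{thm:FFZ}. For the blocks in case (b), it replaces the inductive condition by fixed-point counts for single elements.

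\begin{thm}\label{thmE}
Let $G$ be a finite group. Suppose that, for the universal $p'$-covering group $S$ of each non-abelian simple group involved in $G$, every block $B$ of $S$ satisfies one of the following.
\begin{enumerate}
\item[(a)] Conjecture~\ref{conj} holds for $B$.
\item[(b)] The group $\Aut(S)_B/\Aut(S)[B]$ is a $p$-group, and $|\IBr(B)^\gamma|=|\W(B)^\gamma|$ for all $\gamma=(\sigma,a)\in(\hH\times\Aut(S))_B$ with $\sigma\ne1$.
\end{enumerate}
Then Conjecture~\ref{conj} holds for all blocks of $G$.
\end{thm}

We do not prove Conjecture~\ref{conj} in general. We obtain no unconditional count for an element with non-trivial Galois component. Moreover, a permutation module over $\mathbb Z_p$ only determines the numbers of fixed points of subgroups that are cyclic modulo $p$, so Theorem~\ref{thmB} does not by itself give an equivariant bijection.

The main step is Theorem~\ref{thm:chain}. It expresses the fixed points of an arbitrary $p$-group of automorphisms, extended by a cyclic group, through fixed points of single elements in local subgroups. Its proof combines lower defect groups in the sense of Brauer and Olsson \cite{Ol80} with the chain cancellation of Kn\"orr and Robinson \cite{KR89}; compare also \cite{Th92}.

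Section~2 fixes notation. Sections~3 and~4 treat cyclic extensions of $p'$-degree and extensions of $p$-power degree, and Section~5 proves the chain formula. Section~6 constructs the block isomorphisms. In Section~7 we prove Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmE} and Corollary~\ref{coroC}. Section~8 concerns simple groups.

\section{Notation and preliminary results}

All groups are finite. We fix a $p$-modular system $(\mathcal K,\mathcal O,F)$ with $\mathcal O$ complete, large enough for the groups and factor sets that occur. Reduction from $\mathcal O$ to $F$ is written $^*$. The Galois group of \cite{FFZ2} acts on all our objects through the cyclic group $\hH$, so nothing is lost by our choice of $\hH$. For standard block theory we refer to \cite{Nav}.

We regard $A$ as a subgroup of $\hH\times A$. Let $\gamma=(\sigma,g)\in\hH\times A$, where $\sigma$ is the $q$-th power map. Then $\gamma$ acts on subgroups of $A$ through $g$, on $FA$ by $\sum c_xx\mapsto\sum c_x^\sigma x^g$, and on Brauer characters by $\theta^\gamma(x)=\theta(gx^qg^{-1})$. Fixed points are denoted by superscripts and stabilizers by subscripts.

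Blocks are identified with their idempotents, and $\lambda_b$ is the central character of a block $b$. For $z\in FA$ and $H\le A$, we obtain $z|_H$ by deleting the terms outside $H$. The Brauer homomorphism $\Br_D$ deletes the terms that do not centralize $D$. If $D\le H$ is a $p$-subgroup and $c$ is a block of $\N_H(D)$, then
\begin{equation}\label{eq:ind}
\lambda_{c^H}(z)=\lambda_c(z|_{\N_H(D)})=\lambda_c(\Br_D(z))\qquad\text{for } z\in\Z(FH).
\end{equation}

A \emph{weight} of $H$ is a pair $(Q,\varphi)$, where $Q$ is a $p$-subgroup and $\varphi\in\IBr(\N_H(Q))$ is afforded by a projective simple module of $\N_H(Q)/Q$. It \emph{belongs to} a central idempotent $e$ of $FH$ if $\Br_Q(e)$ acts on this module as the identity. Let $\W(H,e)$ be the set of $H$-classes of such weights, and let $\IBr(H,e)$ be the set of irreducible Brauer characters in the blocks of $e$. Theorem~\ref{thm:num} gives $|\IBr(H,e)|=|\W(H,e)|$.

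We need four standard facts about a group $\Gamma$ and finite $\Gamma$-sets $X$ and $Y$; see \cite[\S\S80--81]{CR} and \cite{Br85}.
\begin{enumerate}
\item[(P1)] (Burnside) We have $X\cong Y$ if and only if $|X^J|=|Y^J|$ for all $J\le\Gamma$.
\item[(P2)] (Conlon) We have $\mathbb Z_pX\cong\mathbb Z_pY$ if and only if $|X^J|=|Y^J|$ for all $J\le\Gamma$ that are cyclic modulo $p$.
\item[(P3)] (Scott) A direct summand $V$ of a permutation $F\Gamma$-module lifts, uniquely up to isomorphism, to a direct summand of a permutation $\mathcal O\Gamma$-lattice. Let $\mathrm{ch}_V$ be the character of the lift. It is additive in $V$, it commutes with induction, and $\mathrm{ch}_{FX}(t)=|X^t|$.
\item[(P4)] For a normal $p$-subgroup $P$ of $\Gamma$, the Brauer quotient $V(P)=V^P/\sum_{P'<P}\mathrm{Tr}_{P'}^P(V^{P'})$ is an additive functor of $V$. If $V=FX$, the denominator is spanned by the sums of the non-trivial $P$-orbits, and $V(P)\cong F[X^P]$.
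\end{enumerate}

We now recall \cite[Definitions 2.1 and 2.4]{FFZ2} in the case that concerns us. Let $G\zg A$, let $\theta\in\IBr(G)$, and let $(Q,\varphi)$ be a weight of $G$. Assume that $\theta$ and the $G$-class of $(Q,\varphi)$ have the same stabilizer $T$ in $A$. Put $N=\N_A(Q)_\varphi=\N_T(Q)$. Then $T=GN$, $G\cap N=\N_G(Q)$ and $\C_A(G)\le N$.

The relation $(T,G,\theta)\geqslant_b(N,\N_G(Q),\varphi)$ means that there are projective representations $\Pj$ of $T$ and $\Pj'$ of $N$, associated with $\theta$ and $\varphi$, with the following properties.
\begin{enumerate}
\item[(i)] Their factor sets agree on $T/G\cong N/\N_G(Q)$.
\item[(ii)] For the sum $z$ of any $G$-conjugacy class in $T$, the matrices $\Pj(z)$ and $\Pj'(z|_N)$ are the same scalar.
\end{enumerate}
Here $\Pj$ and $\Pj'$ are extended linearly. Condition (ii) includes the usual condition on $\C_A(G)$.

Suppose that the two stabilizers also agree in $\hH\times A$. For $a=(\sigma,g)\in(\hH\times\N_A(Q))_\varphi$, put $\Pj^a(x)=\Pj(gxg^{-1})^\sigma$, and similarly for $\Pj'$. There are unique functions $\mu_a,\mu'_a\colon T/G\to F^\times$ such that $\Pj^a$ is similar to $\mu_a\Pj$ and $\Pj'^a$ is similar to $\mu'_a\Pj'$. The relation of $\hH$-triples in Conjecture~\ref{conj} requires (i), (ii) and
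\begin{enumerate}
\item[(iii)] $\mu_a=\mu'_a$ for all such $a$.
\end{enumerate}

\section{Cyclic extensions of $p'$-degree}

This case follows from Theorem~\ref{thm:num} by standard Clifford theory.

\begin{prop}\label{prop:cyc}
Let $G\zg A$ with $A/G$ a cyclic $p'$-group, and let $e$ be an $A$-stable central idempotent of $FG$. Then $|\IBr(G,e)^A|=|\W(G,e)^A|$.
\end{prop}

\begin{proof}
Put $X=\IBr(G,e)$, $Y=\W(G,e)$ and $\bar A=A/G$. Each $\theta\in X$ extends to its stabilizer, and exactly $|\bar A_\theta|$ irreducible Brauer characters of $A$ lie over it \cite[Theorem 8.12, Corollary 8.20]{Nav}. Summing over orbits gives
\[
|\bar A|\,|\IBr(A,e)|=\sum_{\theta\in X}|\bar A_\theta|^2=\sum_{u,v\in\bar A}|X^{\langle u,v\rangle}|.
\]

Every $p$-subgroup $Q$ of $A$ lies in $G$, and $\N_G(Q)$ has $p'$-index in $\N_A(Q)$. Hence a simple module of $\N_A(Q)/Q$ is projective if and only if its simple constituents on $\N_G(Q)/Q$ are projective. Also $\Br_Q(e)\in F\C_G(Q)$. So the weights of $A$ belonging to $e$ are those lying over weights of $G$ belonging to $e$. Over the orbit of the class $w$ of $(Q,\varphi)$ there are $|\N_A(Q)_\varphi:\N_G(Q)|=|\bar A_w|$ classes of them. Thus
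\[
|\bar A|\,|\W(A,e)|=\sum_{u,v\in\bar A}|Y^{\langle u,v\rangle}|.
\]

The two left-hand sides agree by Theorem~\ref{thm:num}. By induction on $|\bar A|$, so do the terms with $\langle u,v\rangle\neq\bar A$. At least one pair generates $\bar A$, and therefore $|X^{\bar A}|=|Y^{\bar A}|$.
\end{proof}

\section{Extensions of $p$-power degree}

For $H\le A$, let $Z^\circ(H)\subseteq\Z(FH)$ be the span of the $p$-regular class sums. Let $Z_D^\circ(H)$ be the span of those with defect group $D$.

If $\gamma=(\sigma,g)$ and $\sigma$ is the $q$-th power map, we let $\gamma$ send a $p$-regular element $y$ to the unique $p$-regular element $x$ with $x^q=y^g$. We extend this action $F$-linearly and write it as $z\mapsto z\cdot\gamma$. It makes $Z^\circ(H)$ a permutation module for the normalizer of $H$ in $\hH\times A$. Since $\C_A(y\cdot\gamma)=\C_A(y)^g$, it is compatible with defect groups of classes and with Brauer homomorphisms.

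\begin{lem}\label{lem:iota}
The linear map $\iota\colon F[\IBr(H)]\to Z^\circ(H)$ given by
\[
\iota(\theta)=\sum_{y\in H\ p\text{-regular}}\theta(y^{-1})^*\,y
\]
is bijective, and $\iota(\theta^\gamma)=\iota(\theta)\cdot\gamma$. For a central idempotent $f$ of $FH$, it maps $F[\IBr(H,f)]$ onto $fZ^\circ(H)$. In particular, multiplication by $f$ preserves $Z^\circ(H)$ and commutes with the action of the stabilizer of $f$.
\end{lem}

\begin{proof}
The functions $\theta^*$ are linearly independent, and their number is the number of $p$-regular classes. So $\iota$ is bijective. Equivariance follows from the formula for $\theta^\gamma$.

If $\chi$ is an ordinary irreducible character outside the block of $\theta$, then $\sum_y\theta(y^{-1})\chi(y)=0$ by block orthogonality, where $y$ runs over the $p$-regular elements. Thus the central element $\sum_y\theta(y^{-1})y$ of $\mathcal OH$ lies in the block of $\theta$. Multiplication by $f$ therefore corresponds under $\iota$ to the projection onto $F[\IBr(H,f)]$ along $F[\IBr(H,1-f)]$.
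\end{proof}

For the rest of this section, let $H_0\zg H\le A$ with $H/H_0$ a $p$-group. Let $K\le\hH\times A$ contain $H$ and normalize both $H$ and $H_0$. Let $f$ be a $K$-stable central idempotent of $FH$. Central idempotents are supported on $p$-regular elements, so $f\in FH_0$. Put
\[
\cF(H)=\{D\le H\mid D\text{ is a $p$-group and }DH_0=H\}.
\]

\begin{prop}\label{prop:brauer}
There is an isomorphism of $F[K/H]$-modules
\[
F[\IBr(H_0,f)^H]\cong\bigoplus_{D\in\cF(H)/K}\Ind_{H\N_K(D)/H}^{K/H}\Big(\Br_D(f)\,Z_D^\circ(\N_H(D))\Big).
\]
Each module in parentheses is a direct summand of a permutation module for $\N_K(D)/\N_H(D)$.
\end{prop}

\begin{proof}
Put $V=Z^\circ(H_0)$ and $P=H/H_0$. All $p$-regular elements of $H$ lie in $H_0$, so $V^P=Z^\circ(H)$.

For $j\ge-1$, let $V_j$ be the span of the $p$-regular class sums of $H$ whose defect groups lie outside $\cF(H)$ or have order at most $p^j$. This family of $p$-subgroups is closed under conjugation and under taking subgroups. Hence $V_j$ is the intersection of $Z^\circ(H)$ with an ideal of $\Z(FH)$, namely the sum of the images of the relative traces from the members of the family. By Lemma~\ref{lem:iota}, $V_j$ is stable under multiplication by $f$.

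The $H$-class of a $p$-regular element $y$ is a single $H_0$-class if and only if $\C_H(y)H_0=H$. This happens if and only if its defect groups lie in $\cF(H)$. By (P4), $V(P)=Z^\circ(H)/V_{-1}$. Apply the Brauer quotient at $P$ to the isomorphism $F[\IBr(H_0,f)]\cong fV$ of Lemma~\ref{lem:iota}. We obtain
\[
F[\IBr(H_0,f)^H]\cong f\,\big(Z^\circ(H)/V_{-1}\big).
\]

The $V_j$ are spanned by $K$-stable subsets of a permutation basis. So the sequences
\[
0\to V_{j-1}/V_{-1}\to V_j/V_{-1}\to V_j/V_{j-1}\to0
\]
of $FK$-modules split. Their images under the idempotent endomorphism $f$ are direct summands of them, and split as well. Consequently,
\[
F[\IBr(H_0,f)^H]\cong\bigoplus_{j\ge0}f\,(V_j/V_{j-1}).
\]

Let $D\in\cF(H)$ have order $p^j$. The map $\Br_D$ kills a class sum unless a defect group of the class contains $D$. So it kills $V_{j-1}$, and it kills the class sums in $V_j$ whose defect groups are not conjugate to $D$. Intersection with $\C_H(D)$ is a bijection from the classes of $H$ with defect group $D$ to the classes of $\N_H(D)$ with defect group $D$ \cite[Theorem 4.16]{Nav}. It preserves element orders. The maps $\Br_D$ therefore give an isomorphism
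\[
V_j/V_{j-1}\longrightarrow\bigoplus_{\substack{D\in\cF(H)/H\\ |D|=p^j}}Z_D^\circ(\N_H(D)).
\]
It carries multiplication by $f$ to multiplication by $\Br_D(f)$ on the summand indexed by $D$. The group $K$ permutes the summands as it permutes the $H$-classes of the subgroups $D$, and the stabilizer of the summand indexed by $D$ is $H\N_K(D)$. Both assertions follow.
\end{proof}

The counterpart for weights is the Dade--Glauberman--Nagao correspondence, used as in \cite{NT11,MRR}. We include the argument in order to track the idempotent $f$.

\begin{prop}\label{prop:weights}
There is a $K$-equivariant bijection from $\W(H_0,f)^H$ to the set of classes in $\W(H,f)$ of weights $(D,\chi)$ with $D\in\cF(H)$.
\end{prop}

\begin{proof}
The elements of $\W(H_0,f)^H$ are the $H$-classes of those weights $(Q,\varphi)$ of $H_0$ belonging to $f$ for which $\N_H(Q)H_0=H$ and $\varphi$ is $\N_H(Q)$-invariant. If $D\in\cF(H)$ and $Q=D\cap H_0$, then $\N_H(Q)H_0=H$ and $\N_H(D)\le\N_H(Q)$.

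We may therefore fix a $p$-subgroup $Q\le H_0$ with $\N_H(Q)H_0=H$ and work in $L=\N_H(Q)/Q$. Put $L_0=\N_{H_0}(Q)/Q$. The groups $D\in\cF(H)$ with $D\cap H_0=Q$ correspond to the complements $\bar D=D/Q$ of $L_0$ in $L$. For these,
\[
\N_L(\bar D)=\bar D\times\C_{L_0}(\bar D),\qquad \N_H(D)/D\cong\C_{L_0}(\bar D).
\]

The invariant characters $\varphi$ correspond to the $L$-invariant blocks $b$ of $L_0$ of defect zero. Since $L/L_0$ is a $p$-group, these idempotents are exactly the blocks of $L$ whose defect groups are complements of $L_0$ \cite[Theorems 9.14, 9.17 and 9.26]{Nav}. By Brauer's first main theorem, they correspond to the $L$-classes of pairs $(\bar D,c)$, where $\bar D$ is a complement and $c=\Br_{\bar D}(b)$ is a block of $\C_{L_0}(\bar D)$ of defect zero. These pairs are the weights $(D,\chi)$ of $H$ with $D\in\cF(H)$ and $D\cap H_0=Q$. Each step commutes with the action of $K$.

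Let $\bar f$ be the image of $\Br_Q(f)$ in $FL$. The difference $\Br_Q(f)-\Br_D(f)$ is a sum of relative traces to $D$ from proper subgroups containing $Q$. Hence $\Br_{\bar D}(\bar f)$ is the image of $\Br_D(f)$ in $FL$. As $\bar fb\in\{0,b\}$, we have $\bar fb=b$ if and only if $\Br_{\bar D}(\bar f)c=c$. So $(Q,\varphi)$ belongs to $f$ if and only if $(D,\chi)$ does.
\end{proof}

\section{A chain formula for fixed points}

\begin{hyp}\label{hyp}
Let $G\zg A$ and $G\le M\le A$, with $M/G$ a $p$-group. Let $\Gamma\le\hH\times A$ contain $M$ as a normal subgroup, with $\Gamma/M$ cyclic. Let $e$ be a $\Gamma$-stable central idempotent of $FG$.
\end{hyp}

For any subgroup $H\le M$, let $e_H$ be the sum of the blocks $b$ of $H$ with $\lambda_b(e|_H)=1$. This definition makes sense whether or not block induction from $H$ is defined. We have $e_M=e$ and $(e_H)^\gamma=e_{H^\gamma}$ for $\gamma\in\Gamma$.

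If $D\le H$ is a $p$-subgroup and $c$ is a block of $\N_H(D)$, then \eqref{eq:ind} gives $\lambda_{c^H}(e|_H)=\lambda_c(e|_{\N_H(D)})$. Hence
\begin{equation}\label{eq:trans}
\Br_D(e_H)=e_{\N_H(D)}.
\end{equation}

Let $\cF$ be the set of $p$-subgroups $D$ of $M$ with $DG=M$. A \emph{chain} is a sequence $\tau=(R_0<\dots<R_n)$ in $\cF$ with $n\ge0$. We write $|\tau|=n$.

\begin{thm}\label{thm:chain}
Under Hypothesis~\ref{hyp},
\begin{multline*}
|\IBr(G,e)^\Gamma|-|\W(G,e)^\Gamma|\\
=\sum_\tau(-1)^{|\tau|}\Big(|\IBr(M_\tau,e_{M_\tau})^{\Gamma_\tau}|-|\W(M_\tau,e_{M_\tau})^{\Gamma_\tau}|\Big),
\end{multline*}
where $\tau$ runs over representatives of the $\Gamma$-orbits of chains with $M\Gamma_\tau=\Gamma$.
\end{thm}

Each quotient $\Gamma_\tau/M_\tau$ is cyclic. Thus only fixed points of single elements occur on the right. The proof does not use Theorem~\ref{thm:num}.

\begin{proof}
Let $K\le\Gamma$. If $KG=\Gamma$, put $H=K\cap M$ and $H_0=K\cap G$. Then $H/H_0\cong M/G$ and $K/H\cong\Gamma/M$, and we define
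\[
\delta(K)=|\IBr(H_0,e_H)^K|-|\W(H_0,e_H)^K|.
\]
If $KG\ne\Gamma$, put $\delta(K)=0$. The left-hand side of the theorem is $\delta(\Gamma)$.

\emph{Step 1: $\delta$ is a sum of local terms.}
Fix a generator $t$ of $\Gamma/M$. Let $L\le\Gamma$, and let $D\in\cF$ be normal in $L$, so that $LG=LM$. If $LM\neq\Gamma$, put $g(L,D)=0$. Otherwise, put $L_1=L\cap M$, identify $L/L_1$ with $\Gamma/M$, and set
\[
g(L,D)=\mathrm{ch}_U(t)-w,\qquad U=e_{L_1}Z_D^\circ(L_1).
\]
Here $w$ is the number of $L$-invariant weights $(D,\chi)$ of $L_1$ belonging to $e_{L_1}$. The character $\mathrm{ch}_U$ is defined by Proposition~\ref{prop:brauer}, applied with $K=L$. The function $g$ is invariant under conjugation by $\Gamma$.

We claim that, for every $K\le\Gamma$,
\begin{equation}\label{eq:local}
\delta(K)=\sum_{\substack{D\in\cF,\ D\le K\\ \text{up to }K\text{-conjugacy}}}g(\N_K(D),D).
\end{equation}
If $KG\ne\Gamma$, all terms are zero. Suppose that $KG=\Gamma$. Then the groups $D$ in the sum are the members of $\cF(H)$.

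Apply Proposition~\ref{prop:brauer} with $f=e_H$, use \eqref{eq:trans}, and evaluate the characters of (P3) at $t$. The left-hand side gives $|\IBr(H_0,e_H)^K|$. A character induced from a proper subgroup of a cyclic group vanishes at a generator. So only the $D$ with $H\N_K(D)=K$, that is, with $\N_K(D)M=\Gamma$, contribute. They give the terms $\mathrm{ch}_U(t)$.

By Proposition~\ref{prop:weights}, $|\W(H_0,e_H)^K|$ counts the $K$-stable classes in $\W(H,e_H)$ of weights $(D,\chi)$ with $D\in\cF(H)$. Such a class is $K$-stable if and only if $H\N_K(D)=K$ and $\chi$ is $\N_K(D)$-invariant. By \eqref{eq:trans}, these classes give the terms $w$. This proves \eqref{eq:local}.

\emph{Step 2: cancellation.}
Sum \eqref{eq:local} over the $\Gamma$-orbits of all chains, with $K=\Gamma_\tau$, and interchange the two summations. We obtain
\begin{equation}\label{eq:double}
\sum_{\tau/\Gamma}(-1)^{|\tau|}\delta(\Gamma_\tau)=\sum_{D\in\cF/\Gamma}\ \sum_\tau(-1)^{|\tau|}g(\N_\Gamma(D)_\tau,D).
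\end{equation}
The inner sum runs over the $\N_\Gamma(D)$-orbits of chains whose terms are normalized by $D$. We pair these chains, apart from the one-term chain $(D)$, as follows.
\begin{itemize}
\item Suppose that $D\le R_0$. If $R_0=D$, delete $R_0$. Otherwise, insert $D$ below $R_0$.
\item Suppose that $D\not\le R_0$, and let $i$ be maximal with $D\not\le R_i$. If $R_iD$ is a term of the chain, delete it. Otherwise, insert it immediately after $R_i$.
\end{itemize}
Note that $R_iD\in\cF$, and that $R_iD\le R_{i+1}$ if $i<n$. This pairing is an involution that changes the parity of $|\tau|$. It commutes with $\N_\Gamma(D)$, and so it preserves stabilizers in that group. The inner sum in \eqref{eq:double} is therefore $g(\N_\Gamma(D),D)$. By \eqref{eq:local} with $K=\Gamma$,
\[
\delta(\Gamma)=\sum_{\tau/\Gamma}(-1)^{|\tau|}\delta(\Gamma_\tau).
\]

\emph{Step 3: the terms $\delta(\Gamma_\tau)$.}
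Let $K=\Gamma_\tau$. The first term $R_0$ of $\tau$ is contained in every term, so it is a normal subgroup of $K$. Thus $KG=KM$, and $\delta(K)=0$ unless $KM=\Gamma$. In the latter case, $H=M_\tau=R_0H_0$.

The group $R_0$ acts trivially on every simple $FH$-module. So restriction is a $K$-equivariant bijection $\IBr(H,e_H)\to\IBr(H_0,e_H)^H$. Also, every weight $(D,\chi)$ of $H$ has $R_0\le D$, and hence $D\in\cF(H)$. Proposition~\ref{prop:weights} then identifies the $K$-sets $\W(H_0,e_H)^H$ and $\W(H,e_H)$. Therefore
\[
\delta(K)=|\IBr(H,e_H)^K|-|\W(H,e_H)^K|,
\]
which completes the proof.
\end{proof}

\begin{coro}\label{coro:marks}
Let $G\zg A$ with $A/G$ cyclic modulo $p$, and let $e$ be an $A$-stable central idempotent of $FG$. Then $|\IBr(G,e)^A|=|\W(G,e)^A|$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:chain} with $\Gamma=A$ and with $M/G$ the Sylow $p$-subgroup of $A/G$. Each $A_\tau/M_\tau$ is a cyclic $p'$-group. So every term on the right vanishes by Proposition~\ref{prop:cyc}.
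\end{proof}

\section{Block isomorphisms of triples}

In our situation the block isomorphisms follow from equivariance. The argument uses Dade's graded centralizer \cite{Da73}; related results are in \cite{KS15}.

\begin{prop}\label{prop:triple}
Let $G\zg A$, let $B$ be a block of $G$, let $\theta\in\IBr(B)$, and let $(Q,\varphi)$ be a $B$-weight. Assume that $\theta$ and the class of $(Q,\varphi)$ have the same stabilizer $T$ in $A$.
\begin{enumerate}
\item[(a)] If $T/A[B]$ is cyclic modulo $p$, then conditions {\rm(i)} and {\rm(ii)} of Section~2 can be satisfied.
\item[(b)] If $T/A[B]$ is a $p$-group and the two stabilizers also agree in $\hH\times A$, then {\rm(iii)} holds as well.
\end{enumerate}
\end{prop}

\begin{proof}
Inner automorphisms of $FGB$ fix its simple modules, so $A[B]\le T$. Put $\bar T=T/G$, $\bar I=A[B]/G$ and $N=\N_T(Q)$. Choose $\Pj$ and $\Pj'$ associated with $\theta$ and $\varphi$, with factor sets $\alpha$ and $\alpha'$ on $\bar T$.

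For $u\in\bar T$, let $C_u$ be the span of the sums of the $G$-classes in the coset $u$. By Schur's lemma, for $z\in C_u$ the matrices $\Pj(z)$ and $\Pj'(z|_N)$ are scalars, say $\omega(z)$ and $\omega'(z)$. Since $\Pj'$ is trivial on $Q$, it is constant on $Q$-conjugacy classes. Hence $\Pj'(z|_N)=\Pj'(\Br_Q(z))$. As $\Br_Q$ is multiplicative, for $z\in C_u$ and $z'\in C_v$ we have
\begin{equation}\label{eq:mult}
\omega(z)\omega(z')=\alpha(u,v)\,\omega(zz'),\qquad
\omega'(z)\omega'(z')=\alpha'(u,v)\,\omega'(zz').
\end{equation}

Both $\omega$ and $\omega'$ equal $\lambda_B$ on $C_1=\Z(FG)$. Put $n=|\bar T|$. For $z\in C_u$, it follows that
\[
\omega(z)\ne0\iff\lambda_B(z^n)\ne0\iff\omega'(z)\ne0.
\]
These conditions say that $zB$ is a unit of $FTB$. The space $C_uB$ contains a unit exactly when the elements of $u$ act on $FGB$ as inner automorphisms, that is, when $u\in\bar I$. Thus the linear forms $\omega$ and $\omega'$ have the same kernel on $C_u$, and they are non-zero precisely for $u\in\bar I$. After rescaling $\Pj'$ by a function on $\bar T$, we may assume that $\omega=\omega'$. This is (ii).

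Put $\beta=\alpha/\alpha'$. By \eqref{eq:mult}, $\beta$ is trivial on $\bar I\times\bar I$. Let $u\in\bar I$, choose $z\in C_u$ with $\omega(z)\ne0$, and let $g\in N$ have image $v\in\bar T$. Applying $\Pj$ to $zg=gz^g$ gives
\[
\omega(z)\,\alpha(u,v)^{-1}=\omega(z^g)\,\alpha(v,u^v)^{-1}.
\]
The same identity holds with $\omega'$ and $\alpha'$. Hence $\beta(u,v)=\beta(v,u^v)$.

Let $E=\bar T\times F^\times$ be the central extension with product
\[
(u,s)(v,s')=(uv,ss'\beta(u,v)).
\]
We have just shown that $I_1=\bar I\times\{1\}$ is a normal subgroup of $E$. The quotient $E/I_1$ is a central extension of $T/A[B]$ by $F^\times$. For primes $r\ne p$, the Sylow $r$-subgroups of $T/A[B]$ are cyclic. So $H^2(T/A[B],\overline F^{\times})=1$, and the extension splits because $F$ is large enough. If $T/A[B]$ is a $p$-group, it splits for any finite $F$.

A splitting gives a function $\mu\colon\bar T\to F^\times$, trivial on $\bar I$, with $\mu(u)\mu(v)\beta(u,v)=\mu(uv)$. Replace $\Pj$ by $\mu\Pj$. Its factor set becomes $\alpha'$, while $\omega$ is unchanged. This proves (a).

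For (b), let $a=(\sigma,g)\in(\hH\times\N_A(Q))_\varphi$. The factor sets of $\Pj^a$ and $\Pj'^a$ agree, so $\mu_a/\mu'_a$ is a homomorphism $\bar T\to F^\times$. For $u\in\bar I$, choose a class sum $z\in C_u$ with $\omega(z)\ne0$. Then
\[
\mu_a(u)\,\omega(z)=\omega(gzg^{-1})^\sigma=\omega'(gzg^{-1})^\sigma=\mu'_a(u)\,\omega'(z).
\]
Thus $\mu_a/\mu'_a$ factors through the $p$-group $T/A[B]$, and is trivial.
\end{proof}

\section{The main theorems and the reduction}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $J\le\Aut(G)_B$ be cyclic modulo $p$. Corollary~\ref{coro:marks}, applied to $G\rtimes J$, gives $|\IBr(B)^J|=|\W(B)^J|$. Now use (P2).
\end{proof}

In particular, an automorphism that fixes every element of $\IBr(B)$ fixes every element of $\W(B)$. So $A[B]$ acts trivially on both sets.

\begin{proof}[Proof of Corollary~\ref{coroC}]
The idempotent $B$ is itself the block of $M$ covering $B$. By Corollary~\ref{coro:marks}, $|\IBr(B)^M|=|\W(B)^M|$. Proposition~\ref{prop:weights} identifies $\W(B)^M$ with the stated set of classes.
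\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $J\le A_B$, put $I=J\cap A[B]$, and let $P$ be a Sylow $p$-subgroup of $J$. Since $J/I$ is cyclic modulo $p$, the group $IP$ is normal in $J$ with cyclic quotient. By the Frattini argument, some $x\in\N_J(P)$ generates $J/IP$.

The group $P\langle x\rangle$ is cyclic modulo $p$. It has the same fixed points as $J$ on $\IBr(B)$ and on $\W(B)$, because $I$ acts trivially. Corollary~\ref{coro:marks}, applied to $GP\langle x\rangle$, gives $|\IBr(B)^J|=|\W(B)^J|$.

By (P1), there is an $A_B$-equivariant bijection $\Omega\colon\IBr(B)\to\W(B)$. For each $\theta$, the stabilizers of $\theta$ and $\Omega(\theta)$ in $A$ coincide, and $A_\theta/A[B]$ is cyclic modulo $p$. Proposition~\ref{prop:triple}(a) gives the block isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
Let $L$ be a non-abelian simple group involved in $G$, with universal $p'$-covering group $S$. By Theorem~\ref{thm:FFZ}, it suffices to prove Conjecture~\ref{conj} for every block $B$ of $S$. We argue by induction on $|L|$, and we may assume that $B$ satisfies (b).

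Let $J\le(\hH\times\Aut(S))_B$. We claim that
\begin{equation}\label{eq:J}
|\IBr(B)^J|=|\W(B)^J|.
\end{equation}
Put $J_0=J\cap\Aut(S)$, and let $P$ be a Sylow $p$-subgroup of $J_0$. By (b), $J_0=(J_0\cap\Aut(S)[B])P$. The quotient $J/J_0$ embeds in $\hH$, so it is cyclic. By the Frattini argument, it is generated by some $\gamma\in\N_J(P)$. Hence $J$ and $P\langle\gamma\rangle$ have the same fixed points on both sets.

Suppose first that $P$ consists of inner automorphisms. Then these are the fixed points of $\gamma$. So \eqref{eq:J} follows from (b), or from Theorem~\ref{thmB} if $\gamma\in\Aut(S)$.

Suppose now that $P$ contains an automorphism that is not inner. We apply Theorem~\ref{thm:chain} to $S\zg S\rtimes\Aut(S)$, with
\[
M=S\rtimes P,\qquad \Gamma=\langle M,\gamma\rangle,\qquad e=B.
\]
Let $\tau=(R_0<\dots<R_n)$ be a chain. If $S$ normalized $R_0$, then $[R_0,S]\le R_0\cap S\le\mathbf O_p(S)=1$. The group $M=R_0S$ would then induce only inner automorphisms of $S$, contrary to our assumption. So $M_\tau\cap S$ is a proper subgroup of $S$. Since $S$ is quasi-simple, its image in $L$ is proper too.

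Every non-abelian simple group involved in $M_\tau$ is therefore involved in $L$ and has smaller order. By induction and Theorem~\ref{thm:FFZ}, Conjecture~\ref{conj} holds for all blocks of $M_\tau$. Hence there is a block-preserving $\hH\times\Aut(M_\tau)$-equivariant bijection between the irreducible Brauer characters and the classes of weights of $M_\tau$. Every term on the right in Theorem~\ref{thm:chain} thus vanishes, and \eqref{eq:J} follows.

By (P1), there is an $(\hH\times\Aut(S))_B$-equivariant bijection $\Omega\colon\IBr(B)\to\W(B)$. For any $A$ with $S\zg A$, it is $(\hH\times A)_B$-equivariant. The group $A_B/A[B]$ embeds in $\Aut(S)_B/\Aut(S)[B]$, so it is a $p$-group. Proposition~\ref{prop:triple}(b) now gives the required relations of $\hH$-triples.
\end{proof}

\section{The inductive BAW condition for simple groups}

Let $L$ be a non-abelian simple group with universal $p'$-covering group $S$. In terms of character triples, the inductive BAW condition for $L$ says that the conclusion of Theorem~\ref{thmA} holds for all blocks of $S$ and all $A$ with $S\zg A$; see \cite{Spa13,MRR}.

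\begin{proof}[Proof of Corollary~\ref{coroD}]
For any such $A$ and $B$, the group $A_B/A[B]$ is a section of $\Out(S)\cong\Out(L)$. Sections of a group that is cyclic modulo $p$ are again cyclic modulo $p$. So the first assertion follows from Theorem~\ref{thmA}.

The groups $\Out(L)$ for $L$ of Lie type are described in \cite[Theorem 2.5.12]{GLS}. Write $q=r^f$ with $r$ prime. The group $\Out(L)$ is cyclic, and the condition holds at every prime, for:
\begin{itemize}
\item the sporadic groups, the Tits group, and the alternating groups other than $A_6$;
\item the Suzuki and Ree groups, ${}^3D_4(q)$, $G_2(q)$, $F_4(q)$ and $E_8(q)$;
\item $B_n(q)$, $C_n(q)$ and $E_7(q)$, if $q$ is even or $f$ is odd;
\item ${}^2D_n(q)$ with $q$ even, and ${}^2E_6(q)$ with $3\nmid q+1$.
\end{itemize}

Now let $p=2$. The group $\Out(A_6)$ is a $2$-group. Suppose that $L$ is one of $B_n(q)$, $C_n(q)$, $E_7(q)$, ${}^2D_n(q)$, $D_n(q)$ with $n\ge5$, $E_6(q)$ with $3\nmid q-1$, or ${}^2E_6(q)$ with $3\nmid q+1$. The diagonal automorphisms form a normal $2$-subgroup of $\Out(L)$, and the quotient is $C_f$, $C_{2f}$ or $C_f\times C_2$. Hence $\Out(L)$ is cyclic modulo $2$.

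The inductive BAW condition is known for the simple linear and unitary groups \cite{FLZ}, and for the groups of Lie type in their defining characteristic \cite[Theorem C]{Spa13}. By the classification of finite simple groups, only the stated exceptions remain.
\end{proof}

\end{document}
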